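\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\sli}{\mathfrak{sl}_2}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Syst}{\mathrm{Syst}^{\mathrm{irr}}}
\newcommand{\Char}{\Xi^{\mathrm{irr}}}
\newcommand{\Homirr}{\mathrm{Hom}^{\mathrm{irr}}}
\newcommand{\Teich}{\mathrm{Teich}(S)}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}

\title[The Riemann-Hilbert mapping in genus two]{The Riemann-Hilbert mapping in genus two via Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

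\begin{document}

\begin{abstract}
Calsamiglia, Deroin, Heu and Loray showed that monodromy provides local coordinates on the space of irreducible $\sli$-systems over curves of genus two. We give a short elementary proof, which rests on the chain rule and Liouville's theorem.
\newline
Calsamiglia, Deroin, Heu et Loray ont montr\'e que la monodromie fournit des coordonn\'ees locales sur l'espace des $\sli$-syst\`emes irr\'eductibles sur les courbes de genre deux. Nous en donnons une preuve courte et \'el\'ementaire, qui repose sur la d\'erivation des fonctions compos\'ees et le th\'eor\`eme de Liouville.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $S$ of genus $g\geq 2$. An $\sli$-system consists of a marked Riemann surface $X\in\Teich$ and a traceless $2\times 2$ matrix $A$ of holomorphic one-forms on $X$. On the universal cover of $X$, the equation
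\begin{equation}\label{eq:system}
\diff B+AB=0
\end{equation}
has a solution $B$ with values in $\SL$. The rule
\begin{equation}\label{eq:monodromy}
B\circ\gamma=B\,\rho(\gamma)^{-1},\qquad \gamma\in\pi_1(S),
\end{equation}
defines the {\bf monodromy} $\rho:\pi_1(S)\to\SL$. We call $A$, or $\rho$, irreducible when it preserves no line of $\C^2$. Up to conjugation by $\SL$, irreducible systems and irreducible representations form two complex manifolds $\Syst$ and $\Char$, each of dimension $6g-6$. The Riemann-Hilbert mapping $\Mon$ sends the class of $(X,A)$ to that of $\rho$. This note gives a new proof of the following result.

\begin{theorem}[Calsamiglia, Deroin, Heu and Loray \cite{CDHL}]\label{t:main}
For $g=2$, the mapping
$$\Mon:\Syst\longrightarrow\Char$$
is a local biholomorphism at every point.
\end{theorem}

Examples in \cite{CDHL} show that neither irreducibility nor the restriction on the genus can be dropped.

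\vskip 0.5cm

{\bf Motivation and earlier proofs.}
When the monodromy lies in a cocompact lattice $\Gamma$, the matrix $B$ induces a holomorphic map $X\to\SL/\Gamma$. Ghys proposed to look for curves of genus at least two in these threefolds by this route, and his question prompted Theorem \ref{t:main}. Such curves have since been found by Biswas, Dumitrescu, Heller and Heller \cite{BDHH}, and for every $\Gamma$ in a recent preprint of Lin and Markovi\'c \cite{LM}.

We know of four proofs of the theorem. Two are in \cite{CDHL}. The first is a transversality computation for a Garnier system, and the second determines the self-intersection of rational curves in a moduli space of branched projective structures. Biswas and Dumitrescu \cite{BD} gave a third, using the hypercohomology that governs deformations of a curve with a bundle and a connection. Markovi\'c and To\v{s}i\'c \cite{MT} gave a fourth, in which the derivative of $\Mon$ is expressed through Beltrami differentials and twisted de Rham cohomology. The last two apply Serre duality to reduce the theorem to the fact that, in genus two, products of holomorphic one-forms span the quadratic differentials. They also give results in every genus, which we do not attempt here.

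\vskip 0.5cm

{\bf Idea of the proof.}
In Section \ref{s:systems} we write the curve as $y^2=x(x-1)(x-t_1)(x-t_2)(x-t_3)$ and the system as $A=(A_0+xA_1)\,\diff x/y$. In Section \ref{s:isomonodromy} we deform these data, keeping the monodromy fixed to first order, and differentiate $B$ \emph{at fixed $x$}. The matrix $\dot BB^{-1}$ is then meromorphic on $X$, and it has so few poles that it must be the product of a scalar function and a constant matrix $N$. Its polar part over $x=t_i$ shows that $N$ is a multiple of $A_0+t_iA_1$. For an irreducible system these matrices are pairwise independent, so $N=0$, and the theorem follows (Section \ref{s:proof}). The argument uses no cohomology, no duality and no quadratic differentials. Section \ref{s:relation} compares it with the earlier ones.

Determining $\dot BB^{-1}$ from its poles is Schlesinger's classical method for Fuchsian systems \cite{Schlesinger}. Differentiation with respect to branch points goes back to Rauch \cite{Rauch}, and Kokotov and Korotkin combine the two devices to study integrable systems on Hurwitz spaces \cite[Section 2.4]{KK}. The coordinates $t_i$ are those used in \cite{CDHL}. The observation that irreducibility is needed only through the linear independence of $A_0$ and $A_1$ is due, in an equivalent form, to Biswas and Dumitrescu \cite[proof of Proposition 4.1]{BD}. Our contribution is to notice that Schlesinger's method, applied on $X$ itself, settles the question directly.

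\section{$\sli$-systems in coordinates}\label{s:systems}

From now on $g=2$. For pairwise distinct $t_1,t_2,t_3\in\C\setminus\{0,1\}$, put $\bt=(t_1,t_2,t_3)$ and let $X_{\bt}$ be the compact Riemann surface
$$y^2=x(x-1)(x-t_1)(x-t_2)(x-t_3).$$
It has one point $\infty$ at infinity, where $x$ and $y$ have poles of orders $2$ and $5$. The forms $\diff x/y$ and $x\,\diff x/y$ are a basis of its holomorphic one-forms, so that every system on $X_{\bt}$ reads
$$A=L(x)\frac{\diff x}{y},\qquad L(x)=A_0+xA_1,\qquad A_0,A_1\in\sli(\C).$$
The irreducible ones correspond to the open set $W\subset\sli(\C)^2$ of pairs $(A_0,A_1)$ with no common eigenvector. We quote two classical facts, which serve only to describe the manifolds $\Syst$ and $\Char$.

\begin{enumerate}
\item[a)] Every curve of genus two is isomorphic to some $X_{\bt}$, and $\bt$ is a local holomorphic coordinate system around any point of $\Teich$ (see \cite{Nag}).\footnote{The $t_i$ are cross-ratios of branch points of the canonical map, hence are locally holomorphic functions on $\Teich$. They give a left inverse to the local holomorphic map $\bt\mapsto X_{\bt}$, whose source and target both have dimension three.}
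\item[b)] The irreducible representations $\pi_1(S)\to\SL$ form a complex manifold $\Homirr$ of dimension $9$. Conjugation by $\PSL$ is a free and proper action on $\Homirr$, as it is on $W$, so the quotient maps are holomorphic submersions (see \cite{Goldman,Sikora}).
\end{enumerate}

Thus $\Char=\Homirr/\PSL$, and $\Syst$ is covered by open sets $V\times(W/\PSL)$, where $V$ is a small ball of parameters $\bt$. Over such a ball we identify all the groups $\pi_1(X_{\bt},\infty)$ with $\pi_1(S)$, compatibly with the marking. We normalize the solution of \eqref{eq:system} by requiring $B=I$ at the base point above $\infty$. Solutions of linear differential equations depend holomorphically on parameters, so \eqref{eq:monodromy} defines a holomorphic map
$$R:V\times\sli(\C)^2\longrightarrow\mathrm{Hom}(\pi_1(S),\SL)\ ;\quad(\bt,A_0,A_1)\longmapsto\rho .$$
The following well-known lemma is implicit in the statement of Theorem \ref{t:main}. It ensures that $R$ induces $\Mon$ on the quotients.

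\begin{lemma}\label{l:irreducible}
The map $R$ sends $V\times W$ into $\Homirr$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ preserves a line $\C v$. The holomorphic function $f=\det(v,Bv)$ vanishes at the base point, and each deck transformation multiplies it by a constant. If $f\not\equiv0$, then $\diff f/f$ is a meromorphic form on $X_{\bt}$ whose residues have positive sum, which is impossible. So $Bv$ stays in the line $\C v$, and $ABv=-\diff(Bv)$ shows that $A$ preserves this line.
\end{proof}

\section{First order isomonodromic deformations}\label{s:isomonodromy}

Let $\bt$, $A_0$ and $A_1$ depend holomorphically on a parameter $s$ in a small disc around $0$. The curves $X_{\bt(s)}$ are the fibres of a smooth complex surface, and the normalized solutions fit together into a holomorphic function $B$ on the universal cover of this surface. Away from the six Weierstrass points of the fibres, $(s,x)$ are local coordinates, in which \eqref{eq:system} becomes
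\begin{equation}\label{eq:dx}
\frac{\partial B}{\partial x}B^{-1}=-\frac{L(x)}{y}.
\end{equation}
A dot denotes the derivative with respect to $s$ at $s=0$, \emph{with $x$ held fixed}. In a formula containing dots, all terms are evaluated at $s=0$. We write $X=X_{\bt(0)}$.

\begin{proposition}\label{p:key}
If $\dot\rho(\gamma)=0$ for all $\gamma\in\pi_1(S)$, then there is a constant matrix $N$ such that
\begin{equation}\label{eq:key}
\dot BB^{-1}=\frac{x(x-1)}{y}\,N
\qquad\text{and}\qquad
t_i(t_i-1)\,N=\dot t_i\,L(t_i)\quad(i=1,2,3).
\end{equation}
\end{proposition}

\begin{proof}
Deck transformations preserve $s$ and $x$, so differentiating \eqref{eq:monodromy} gives $\dot B\circ\gamma=\dot B\rho(\gamma)^{-1}$. Hence $U:=\dot BB^{-1}$ is single-valued on $X$, and holomorphic away from the Weierstrass points.

Near $\infty$, we have local coordinates $(s,z)$ with $x=z^{-2}$. Holding $x$ fixed is the same as holding $z$ fixed, and $B=I$ along $z=0$ on the base sheet. Therefore $U$ is holomorphic at $\infty$ and vanishes there.

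Near the Weierstrass point over $e\in\{0,1,t_1,t_2,t_3\}$, we have local coordinates $(s,z)$ with $x=e(s)+z^2$. By the chain rule and \eqref{eq:dx},
$$\left.\frac{\partial B}{\partial s}\right|_{z\ \mathrm{fixed}}B^{-1}
=\left(\dot B+\dot e\,\frac{\partial B}{\partial x}\right)B^{-1}
=U-\dot e\,\frac{L(x)}{y}.$$
The left-hand side is holomorphic at $z=0$, where $y$ vanishes. Therefore $yU$ is holomorphic at this point and takes the value $\dot e\,L(e)$.

We have shown that $yU$ is holomorphic on $X\setminus\{\infty\}$, with a pole of order at most $4$ at $\infty$. Split it into even and odd parts under $y\mapsto-y$:
$$yU=P(x)+y\,Q(x).$$
The matrices $P$ and $Q$ are entire functions of $x$, with $P=O(|x|^2)$ and $Q=O(|x|^{-1/2})$ at infinity. By Liouville's theorem, $Q=0$ and $P$ is a polynomial of degree at most $2$. Moreover $P(e)=\dot e\,L(e)$ for the five values of $e$. Since $0$ and $1$ do not move, $P(0)=P(1)=0$, that is, $P=x(x-1)N$ with $N$ constant. The values $e=t_i$ give the remaining equalities.
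\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first show that $R$ is an immersion at every point $(\bt,A_0,A_1)\in V\times W$. The matrices $A_0$ and $A_1$ are linearly independent, because two multiples of one matrix have a common eigenvector. Consequently any two of the matrices $L(t_i)=A_0+t_iA_1$ are linearly independent.

Take a vector $(\dot\bt,\dot A_0,\dot A_1)$ in the kernel of $\diff R$, and apply Proposition \ref{p:key} to a holomorphic arc tangent to it. By \eqref{eq:key}, the matrix $N$ is a multiple of both $L(t_1)$ and $L(t_2)$. Hence $N=0$, and \eqref{eq:key} now gives $\dot B=0$ and $\dot\bt=0$. In particular $\dot y=0$, so differentiating \eqref{eq:dx} yields $\dot A_0+x\dot A_1=0$ for all $x$. The vector is therefore zero.

Since $V\times W$ and $\Homirr$ both have dimension $9$, the immersion $R:V\times W\to\Homirr$ is a local biholomorphism. Its composition with the projection $\Homirr\to\Char$ is then a submersion, and this composition equals the projection $V\times W\to\Syst$ followed by $\Mon$. Thus $\Mon$ is a submersion between manifolds of dimension $6$, hence a local biholomorphism. This proves Theorem \ref{t:main}.\qed

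\begin{remark}
The argument shows that $R$ is an immersion wherever $A_0$ and $A_1$ are linearly independent. This condition is also necessary, by the dimension count indicated in \cite{CDHL}. Indeed, for a fixed matrix $C\neq0$, the systems $(a+bx)\,C\,\diff x/y$ depend on the five parameters $(\bt,a,b)$, while their monodromy depends only on the four periods of $(a+bx)\,\diff x/y$.
\end{remark}

\section{Relation with the earlier proofs}\label{s:relation}

The first proof in \cite{CDHL} and the proof in \cite{BD} regard systems as special connections, and check that isomonodromic deformations are transverse to the locus where the bundle is trivial. This requires describing the deformations of connections on general bundles. The second proof in \cite{CDHL} also goes through an auxiliary moduli space. In the argument above the bundle is trivial throughout, and the only variables are $\bt$, $A_0$ and $A_1$.

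The closest proof is that of \cite{MT}, where the logarithmic derivative of $B$ also appears. There it is taken after identifying nearby curves by quasiconformal maps. It is then a smooth function satisfying $\bar\partial U=-\mu A$, where $\mu$ is the Beltrami differential of the deformation. To exploit this equation one needs a model of the tangent space of $\Syst$ in terms of $\mu$, the duality between Beltrami and quadratic differentials, and the generation of the latter by products of one-forms. Differentiating at fixed $x$ makes $U$ a rational function on $X$, which can simply be written down. Those three steps are then replaced by the remark that two distinct lines, $\C L(t_1)$ and $\C L(t_2)$, meet only at the origin.

\end{document}
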